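# Quark–Antiquark Resonances and the Breit Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Breit equation with a funnel potential (vector Coulomb plus scalar linear) is analysed for arbitrary quark masses, angular momentum and parity. Its radial equations are singular at a finite, energy-dependent separation, which spectroscopic calculations avoid with a cut-off. We solve the equations across this point. The Hamiltonian has continuous spectrum at all positive energies, and the heavy-quarkonium levels are in general resonances. In the heavy-quark limit we prove that they lie exponentially close to the levels of the cut-off problem, and we determine their widths, including the prefactor. For equal masses $m$ and string constant $\kappa$, the width has leading exponent $-9.16\,m^2/\kappa$ and oscillates with $m^2/\kappa$. In the uncoupled channels it vanishes exactly along an infinite sequence of parameter values. An explicit stability bound is also obtained at the parameters of bottomonium and charmonium.

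*PACS numbers*: 03.65.Ge; 03.65.Pm; 03.65.Sq; 12.39.Ki.

## 1 Introduction

A simple wave equation for two fermions is obtained by adding two Dirac Hamiltonians and a static potential [2]. For a quark and an antiquark with a funnel interaction, the centre-of-mass Hamiltonian is

$$H=(\boldsymbol\alpha_1-\boldsymbol\alpha_2)\cdot\mathbf p+m_1\beta_1+m_2\beta_2-\frac ar+\kappa r\,\beta_1\beta_2,\qquad a=\tfrac43\alpha_s. \tag{1}$$

Tsibidis [1] integrated the radial equations of (1) out to about 3 fm and added the retardation terms in first order. He concluded that the equation gives an adequate description of heavy-quark bound states. He also noted a singularity at the radius $r_0$ where $E=\kappa r-a/r$, and argued that it lies too far out to matter. This leaves open whether (1) has bound states at all, and how the computed levels are related to its spectrum.

To our knowledge, later work has not settled these questions. Duviryak [4] observed that such singularities can make the boundary value problem ill posed, and constructed potentials free of them. Giachetti and Sorace [5] and Jaronski [6] couple the scalar potential to the masses, which gives a different operator. For that coupling, Jaronski finds true bound states when the scalar slope is at least the vector slope. Deckert and Oelker [7] constructed a self-adjoint extension of the two-body Dirac–Coulomb operator for $|a|<2/\pi$, without confinement.

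In this work we answer both questions for heavy quarks. Although the confinement in (1) is purely scalar, a level can decay by tunnelling to $r_0$. We prove that its width is

$$\Gamma=\frac{4C_\infty^2}{\mu}\,e^{-2S}\left[\sin^2\Theta+o(1)\right]. \tag{2}$$

Here $\mu$ is the reduced mass, $C_\infty$ is the tail amplitude of the Schrödinger wavefunction, and $S$ and $\Theta$ are explicit integrals. The formula covers unequal masses and the coupled channels that contain $J/\psi$ and $\Upsilon$. The cut-off used in [1] is justified up to an exponentially small error. The levels, however, are true bound states only for exceptional parameters.

Two ideas come from other fields. Analytic continuation around a moving singularity has been used for scalar Sturm–Liouville problems on a bounded interval [8, 9]. Absorption at a pole of a wave equation is Budden's mechanism [10], and an interference factor like $\sin^2\Theta$ is known in plasma mode conversion [11].

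Section 2 reduces all channels to one radial system. Section 3 describes the spectrum, and Section 4 states the main result. Section 5 proves it and treats bottomonium and charmonium. Section 6 gives our conclusions.

## 2 The Breit equation and its reduction to one radial system

### 2.1 Component equations

We take $m_1,m_2,a,\kappa>0$ and put

$$m=\frac{m_1+m_2}2,\quad d=\frac{m_1-m_2}2,\quad A=E+\kappa r+\frac ar,\quad B=E-\kappa r+\frac ar. \tag{3}$$

Following [1, 3], we split $\psi_{++}\pm\psi_{--}$ and $\psi_{+-}\pm\psi_{-+}$ into spin-singlet scalars and spin-triplet vectors. This unitary change of components turns $H\psi=E\psi$ into (see [1], Section 2.1)

$$\begin{aligned}
\tfrac B2\phi^0-m\phi-\nabla\!\cdot\!\boldsymbol\phi&=0, & \tfrac B2\phi-m\phi^0&=0,\\
\tfrac A2\chi^0-d\chi-\nabla\!\cdot\!\boldsymbol\chi&=0, & \tfrac A2\chi-d\chi^0&=0,\\
\tfrac B2\boldsymbol\chi-m\boldsymbol\chi^0+\nabla\chi^0&=0, & \tfrac B2\boldsymbol\chi^0-m\boldsymbol\chi+\nabla\!\times\!\boldsymbol\phi^0&=0,\\
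\tfrac A2\boldsymbol\phi-d\boldsymbol\phi^0+\nabla\phi^0&=0, & \tfrac A2\boldsymbol\phi^0-d\boldsymbol\phi+\nabla\!\times\!\boldsymbol\chi^0&=0.
\end{aligned} \tag{4}$$

### 2.2 Multipole expansion

Let $Y$ be a spherical harmonic of degree $j$, and let $L=\sqrt{j(j+1)}$. Define the orthonormal vector harmonics $\mathbf Y_1=\hat{\mathbf r}Y$, $\mathbf Y_2=r\nabla Y/L$ and $\mathbf Y_3=\hat{\mathbf r}\times\mathbf Y_2$. For $\mathbf F=\sum f_i\mathbf Y_i/r$,

$$\begin{aligned}
r\nabla\!\cdot\!\mathbf F&=(f_1'+f_1/r-Lf_2/r)Y,\\
r\nabla\!\times\!\mathbf F&=-(Lf_3/r)\mathbf Y_1-f_3'\mathbf Y_2+(f_2'-Lf_1/r)\mathbf Y_3,\\
r\nabla(fY/r)&=(f'-f/r)\mathbf Y_1+(Lf/r)\mathbf Y_2 .
\end{aligned}$$

There are two parity sectors, called PPT and VPT in [1]. With each we associate three matrices $N,K,M$.

*Sector I* (${}^1j_j$ and ${}^3j_j$), with $N=\mathrm{diag}(-1,0)$, $K=0$, $M=L\sigma_x$:

$$\begin{gathered}
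r\phi^0=u_1Y,\quad r\phi=z_1Y,\quad r\boldsymbol\chi^0=-u_2\mathbf Y_3,\quad r\boldsymbol\chi=-z_2\mathbf Y_3,\\
r\boldsymbol\phi=-v_1\mathbf Y_1-w_2\mathbf Y_2,\quad r\boldsymbol\phi^0=-w_1\mathbf Y_1-v_2\mathbf Y_2 .
\end{gathered}$$

*Sector II* (${}^3(j\pm1)_j$), with $N=\mathrm{diag}(1,0)$, $K=L\sigma_x$, $M=0$:

$$\begin{gathered}
r\chi^0=v_1Y,\quad r\chi=w_1Y,\quad r\boldsymbol\phi^0=-v_2\mathbf Y_3,\quad r\boldsymbol\phi=-w_2\mathbf Y_3,\\
r\boldsymbol\chi=u_1\mathbf Y_1+z_2\mathbf Y_2,\quad r\boldsymbol\chi^0=z_1\mathbf Y_1+u_2\mathbf Y_2 .
\end{gathered}$$

Thus $u,v,z,w\in\mathbb C^n$ with $n=2$. For $j=0$ only the first components exist, so $n=1$, $N=\mp1$ and $K=M=0$. The squared norm is $\int|\Psi|^2dr$, where $\Psi=(u,v,z,w)$. In every case (4) becomes

$$\begin{aligned}
u'+Nu/r-Kz/r+dw&=\tfrac A2v, & mu-Kv/r&=\tfrac B2z,\\
-v'+Nv/r+Mw/r+mz&=\tfrac B2u, & Mu/r+dv&=\tfrac A2w .
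\end{aligned} \tag{5}$$

Now introduce $y=u-Kv/(mr)$, so that $z=2my/B$. Eliminating $z$ and $w$, and using $KN+NK=K$, gives

$$y'+Gy=Pv,\qquad v'-Gv=Qy, \tag{6}$$

$$G=\frac1r\Big(N-\frac{BK}{2m}+\frac{2dM}A\Big),\quad
P=\frac A2-\frac{2d^2}A+\frac{BK^2}{2m^2r^2},\quad
Q=\frac{2m^2}B-\frac B2+\frac{2M^2}{Ar^2}. \tag{7}$$

The matrix $G$ is symmetric, while $P$ and $Q$ are scalars. The singularity is therefore the same scalar term $2m^2/B$ in all channels.

We call a channel *uncoupled* if it has $n=1$. This includes the singlet and the triplet of sector I when $m_1=m_2$, since (6) then splits.

Equations (6) and (5) give, respectively,

$$(y^\dagger v)'=\bar P|v|^2+Q|y|^2+y^\dagger(G-\bar G)v, \tag{8}$$

$$\mathrm{Im}(y^\dagger v)'=\mathrm{Im}(u^\dagger v)'=-\tfrac12(\mathrm{Im}\,E)\,|\Psi|^2 . \tag{9}$$

We call $\mathrm{Im}(y^\dagger v)$ the flux.

## 3 The funnel potential and its singular radius

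Let $\mathrm{Re}\,E>0$. In the half-plane $\mathrm{Re}\,r>0$, the function $A$ has no zero and $B$ has exactly one,

$$r_0=\frac{E+\sqrt{E^2+4a\kappa}}{2\kappa}. \tag{10}$$

Its imaginary part has the sign of $\mathrm{Im}\,E$. We examine the three singular points in turn, using the standard theory of regular singular points [12].

*(i) The origin.* The system for $(u,v)$ has a simple pole with residue

$$\begin{pmatrix}-N& a/2-2K^2/a\\ 2M^2/a-a/2& N\end{pmatrix}.$$

Its exponents are $\pm\gamma$, where $\gamma^2$ runs over the eigenvalues of $N^2+L^2-a^2/4$. The smallest value is $1-a^2/4$, attained for $j=0$. If $a\le\sqrt3$, then every $\gamma\ge\frac12$. The solutions that are square integrable at $0$ are then those with positive exponents. We call them *regular*. They vanish at $0$ and form an $n$-dimensional space depending analytically on $E$.

*(ii) Infinity.* For large $r$, (8) gives $\mathrm{Re}(y^\dagger v)'\ge m(|y|^2+|v|^2)$, locally uniformly in $E$. Solutions with $y(R)=0$ therefore have $\mathrm{Re}\,y^\dagger v\le0$ at a fixed large $r<R$. There $y+v$ is obtained from $y-v$ by a contraction that is analytic in $E$.

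Let $R\to\infty$ and apply Montel's theorem. We obtain an analytic $n$-dimensional space of solutions, which are square integrable by the same inequality. We call them *decaying*. There are no other square-integrable solutions, because any non-zero one has $\mathrm{Re}\,y^\dagger v<0$ at large $r$.

*(iii) The point $r_0$.* Here $Q=-c_0/(r-r_0)+O(1)$, with $c_0=2m^2/(\kappa+a/r_0^2)$. The residue of (6) is nilpotent, so every solution has the form

$$\binom yv=\Phi(r)\binom{y_0}{v_0-c_0y_0\log(r-r_0)},\qquad \Phi\text{ analytic},\quad\Phi(r_0)=1. \tag{11}$$

We call a solution *outgoing* if it is a decaying solution continued inwards along a path passing below $r_0$. For $\mathrm{Im}\,E>0$ this path can be the real axis. Let $D(E)$ be the determinant formed from bases of the regular and the outgoing solutions. It is analytic, and is defined locally up to a non-vanishing factor. Its zeros $E=E_r-i\Gamma/2$ are the *resonances*.

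**Theorem 1.** *The operator $H$ is essentially self-adjoint on $C_c^\infty(\mathbb R^3\setminus\{0\})$ if and only if $a\le\sqrt3$. In that case, in every sector:*

1. *The absolutely continuous spectrum contains $(0,\infty)$, and there is no singular continuous spectrum there.*
2. *The positive eigenvalues are exactly the positive real zeros of $D$. Every corresponding eigenfunction satisfies the extra condition $y(r_0)=0$.*

*Proof.* Let $a\le\sqrt3$ and $\mathrm{Im}\,E\ne0$. The flux of a square-integrable solution vanishes at $0$ and along a sequence tending to infinity. By (9) the solution is zero, so both deficiency indices vanish. If $a>\sqrt3$, all solutions with $j=0$ are square integrable at $0$, and the decaying one is a deficiency vector.

Next let $E>0$. The flux is constant on each side of $r_0$, and it vanishes for regular solutions and for decaying ones. Passing below $r_0$ adds $-i\pi$ to the logarithm in (11). An outgoing solution thus has flux $\pi c_0|y_0|^2$ for $r<r_0$. If it is also regular, then $y_0=0$. It is then analytic at $r_0$ with $z$ bounded, so it is an eigenfunction.

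Conversely, for an eigenfunction the condition $z\in L^2$ forces $y_0=0$ on both sides of $r_0$. By (5), $v$ is continuous. The eigenfunction is therefore analytic at $r_0$, and $D(E)=0$. Since $D\ne0$ for $\mathrm{Im}\,E>0$, these eigenvalues form a discrete set.

Now let $f$ be a step function of compact support in $(0,\infty)$. Compute $\langle f,(H-E)^{-1}f\rangle$ for $\mathrm{Im}\,E>0$ by variation of constants. Unless $r_0$ approaches a jump of $f$, the integration path can be pushed below $r_0$. The matrix element thus continues meromorphically across the positive axis, with poles only at zeros of $D$. Hence the spectral measure of $f$ has an analytic density outside a discrete set. Such $f$ are dense, which excludes singular continuous spectrum.

Finally, let $\vartheta$ be a smooth $\mathbb C^n$-valued bump of width $h$ centred at $r_0$. Put $\Psi=(K\vartheta/r,\,m\vartheta,\,\vartheta',\,0)$. The terms containing $\vartheta'$ cancel in (5), except for $B\vartheta'/2$. Hence $\|(H-E)\Psi\|=O(h)\|\Psi\|$, and every $E>0$ is in the spectrum. Together with the preceding paragraphs this proves the first assertion. ∎

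## 4 Application to heavy quarkonium

The typical quark velocity is of order $\varepsilon=(\kappa/m^2)^{1/3}$. By the heavy-quark limit we mean

$$\varepsilon\to0,\qquad\text{with } \lambda=a/\varepsilon>0\text{ and } d/m \text{ fixed}.$$

Both parts of the potential then contribute at the same order to the Schrödinger operator

$$h_l=-\frac1{2\mu}\Big(\partial_r^2-\frac{l(l+1)}{r^2}\Big)-\frac ar+\kappa r,\qquad \mu=\frac{m_1m_2}{m_1+m_2}. \tag{12}$$

Sector I contains $l=j$. Sector II contains $l=j\pm1$, or only $l=1$ if $j=0$.

Fix a sector and an eigenvalue $\mathcal E=m\varepsilon^2\omega_0$ of one of its operators $h_l$. By scaling, $\omega_0$ does not depend on $\varepsilon$. We exclude an accidental coincidence between levels with $l=j-1$ and $l=j+1$. The multiplicity $\nu$ is then $2$ in sector I with $j\ge1$, and $1$ otherwise. The normalised radial eigenfunction has the tail

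$$C_\infty\,k_0^{-1/2}\exp\Big(-\int_{\mathcal E/\kappa}^rk_0\,dr'\Big)\,[1+o(1)],\qquad k_0=\sqrt{2\mu(\kappa r-\mathcal E)}, \tag{13}$$

which defines $C_\infty>0$. Finally, set $p_*(t)=(E/m-t)-(d/m)^2/(E/m-t)$ and

$$S(E)=\frac{2m^2}\kappa\int_0^1\sqrt{\frac{p_*(t)(1-t^2)}{t}}\,dt,\qquad
\Theta(E)=\frac{2m^2}\kappa\int_0^1\sqrt{\frac{p_*(-t)(1-t^2)}{t}}\,dt. \tag{14}$$

A *level of the problem cut off at $R$* is an energy at which a non-zero regular solution has $y(R)=0$.

**Theorem 2.** *There is $\rho_0>0$ such that, for small $\varepsilon$, the rectangle*

$$|\mathrm{Re}\,E-2m-\mathcal E|\le\rho_0m\varepsilon^2,\qquad|\mathrm{Im}\,E|\le m\varepsilon^4$$

*contains exactly $\nu$ resonances of the sector, counted with multiplicity. They have the following properties.*

*(a) Each has $E_r=2m+\mathcal E+o(m\varepsilon^3)$. If $\kappa R/2m$ is fixed in $(0,1)$, each lies within $O(m\,e^{-cm^2/\kappa})$ of a level of the problem cut off at $R$, for some $c>0$.*

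*(b) Each has the width (2), with $S$ and $\Theta$ evaluated at $E_r$ or, equivalently, at $2m+\mathcal E$.*

*(c) The values of $m^2/\kappa$ for which one of them is an eigenvalue of $H$ form a set of density zero.*

*(d) In an uncoupled channel, for every large integer $J$ there is a value of $\varepsilon$ with $\Theta=J\pi+o(1)$ at which the resonance is exactly an eigenvalue of $H$.*

## 5 Solution of the equations

In Sections 5.1–5.4 we set $m=1$, and $c,C$ denote positive constants. Put $x=\varepsilon r$, $v=\varepsilon\eta$ and $E=2+\varepsilon^2\omega$, with $\omega$ in a small complex disc about $\omega_0$. Then (6) becomes

$$y'+gy=p\eta,\qquad\eta'-g\eta=qy. \tag{15}$$

With $b=B/2=1+\frac{\varepsilon^2}2(\omega-x+\lambda/x)$ and $\hat A=A/2$, the coefficients are

$$g=\frac{N-bK+dM/\hat A}x,\quad p=\hat A-\frac{d^2}{\hat A}+\frac{\varepsilon^2bK^2}{x^2},\quad q=\Big(x-\frac\lambda x-\omega\Big)\frac{1+b}{2b}+\frac{M^2}{\hat Ax^2}.$$

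At fixed $x$ they differ by $O(\varepsilon^2)$ from

$$g_0=T/x,\qquad p_0=1-d^2=2\mu,\qquad q_0=x-\lambda/x-\omega+M^2/x^2,$$

where $T=N-K+dM$. The limiting system is equivalent to

$$y''=\big[\ell(\ell+1)/x^2+p_0(x-\lambda/x-\omega)\big]y,\qquad \ell(\ell+1)=T^2+T+p_0M^2. \tag{16}$$

In sector I, $\ell=j$. In sector II with $j\ge1$, the matrix $T$ has eigenvalues $j+1$ and $-j$, for which $\ell=j+1$ and $j-1$. In sector II with $j=0$, $\ell=1$. Thus (16) consists of the Schrödinger equations for (12).

### 5.1 Behaviour near the origin

The convergence to (16) is not uniform at $x=0$, so the boundary condition requires a separate argument.

**Lemma.** *For a small fixed $x_1$, the regular solutions satisfy $x\eta=Zy$ at $x_1$, with $Z=Z^0+o(\varepsilon)$ uniformly in $\omega$. Here $Z^0$ is the corresponding matrix for (16). If $|y(x_1)|\le1$, then $\int_0^x|\Psi|^2dx'\le C(x+\varepsilon)$ for $x\le x_1$.*

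*Proof. Step 1.* We first use the variable $r$. For $r\le r_1$, both $A$ and $B$ equal $2+a/r+O(\varepsilon^2)$. If $r_1$ and $\varepsilon$ are small, there is a real quadratic form $F(u,v)$ with bounded coefficients such that $F'\ge c|\Psi|^2$.

- For $j=0$ take $F=N(|v|^2-|u|^2)$. Then $F'=2(|u|^2+|v|^2)/r+O(1+a/r)|u||v|$.

- In sector I with $j\ge1$ take $F=\mathrm{Re}\,u^\dagger v$. Apply (8) with $\mathrm{Re}\,P\ge c|A|$, $\mathrm{Re}\,Q\ge c/(|A|r^2)$ and $\mathrm{Im}\,G=O(\varepsilon^2/r)$.

- In sector II with $j\ge1$ take $F=r\,u^\dagger Ku/L^2-\mathrm{Re}\,u^\dagger v$. With $\tilde A=A-4d^2/A$, (5) gives
$$F'=\tfrac12\mathrm{Re}B\,(|u|^2+|z|^2)-\tfrac12\mathrm{Re}\tilde A\,|v|^2+\frac r{L^2}\mathrm{Re}(\tilde A\,u^\dagger Kv).$$
The first term dominates, because $Kv/r=u-Bz/2$ implies $|v|\le C(r+a)(|u|+|z|)$.

In each case the algebraic equations in (5) control the remaining components. A regular solution has $F(0)=0$, so

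$$\int_0^{r_1}|\Psi|^2dr\le C\big(|u(r_1)|^2+|v(r_1)|^2\big). \tag{17}$$

As $\varepsilon\to0$ at fixed $r$, system (6) tends to the system with $A=B=2$. By (17), every limit of regular solutions is square integrable at $0$.

The limiting solutions are explicit. If $K=0$, they are $y\propto r^{\ell+1}$ and $y\propto r^{-\ell}$, and only the first kind has both $u$ and $v$ square integrable. If $K\neq0$, each eigenvalue $\tau$ of $T$ gives two solutions,

$$(y,v)=(r^{-\tau},0),\qquad (y,v)=\Big(\frac{p_0r^{\tau+1}}{2\tau+1}+\frac{L^2r^{\tau-1}}{2\tau-1},\ r^\tau\Big).$$

The square-integrable ones are spanned by the first with $\tau=-j$ and the second with $\tau=j+1$.

In both cases the admissible space has dimension $n$, so the regular space converges to it. At $r=\rho$, with $\rho$ large and fixed, we obtain

$$Z=Z_*+O(\rho^{-2})+o(1),\qquad Z_*=(T+\ell+1)/p_0. \tag{18}$$

*Step 2.* On $\rho\varepsilon\le x\le x_1$, as long as $Z$ is bounded, (15) gives

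$$xZ'=Z+x^2q_0+TZ+ZT-p_0Z^2+O(\varepsilon^2/x^2). \tag{19}$$

The matrix $Z^0=Z_*+O(x)$ solves this equation without the error term. We have $x^2q_0=M^2+O(x)$, and $Z_*$ is a stationary point when both error terms are dropped. The linearisation there is

$$V\mapsto-(\ell+\tfrac12)V-V(\ell+\tfrac12).$$

Hence the Hilbert–Schmidt norm $\beta=\|Z-Z_*\|$ obeys

$$x\beta'\le-\beta+C\beta^2+C(x+\varepsilon^2/x^2).$$

For large $\rho$ and small $x_1$, it stays small and satisfies $\beta\le C(x+\sqrt{\rho\varepsilon/x})$. In particular, $\int\beta\,dx/x$ is bounded independently of $\rho$ and $\varepsilon$.

Subtract the equations for $Z$ and $Z^0$. For $\Delta=\|Z-Z^0\|$ this gives

$$x\Delta'\le-(1-C\beta-Cx)\Delta+C\varepsilon^2/x^2 .$$

By Gronwall's inequality and (18),

$$\Delta(x_1)\le C\big(\rho\varepsilon\,\Delta(\rho\varepsilon)+\varepsilon/\rho\big)\le C\varepsilon\big(\rho^{-1}+o(1)\big).$$

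Since $\rho$ is arbitrary, $\Delta(x_1)=o(\varepsilon)$.

Finally, $xy'=(pZ-xg)y$, and $pZ-xg$ is close to $\ell+1$. Thus $|y|$ increases on $[\rho\varepsilon,x_1]$, and $|\Psi|\le C|y|$ there. Together with (17), this proves the integral bound. ∎

### 5.2 The cut-off problem

Let $x_R=\varepsilon R$, which is of order $\varepsilon^{-2}$, and fix a large $X$. On $[X,x_R]$, (8) gives $\mathrm{Re}(y^\dagger\eta)'\ge c(|y|^2+|\eta|^2)$. Solutions with $y(x_R)=0$ therefore satisfy

$$\int_X^{x_R}(|y|^2+|\eta|^2)\,dx\le C|y(X)||\eta(X)|.$$

The left side is at least $c(|y(X)|^2+|\eta(X)|^2)$. Hence $\eta(X)=\Omega_Ry(X)$, with $\Omega_R$ bounded and analytic in $\omega$.

Let $(y^0,\eta^0)$ be the decaying matrix solution of the limiting system, with $y^0(X)=1$ and $\eta^0(X)=\Omega^0$. The derivative of $(y^0)^{\mathsf T}\eta-(\eta^0)^{\mathsf T}y$ involves only the differences between the coefficients of the two systems, which are $O(\varepsilon^2x^2)$. Integrate it up to a point of $[x_R-1,x_R]$ at which $(y,\eta)$ is bounded. Since $y^0$ decays faster than exponentially, we find $\Omega_R=\Omega^0+O(\varepsilon^2)$.

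Normalise the regular matrix solution by $y_{\rm reg}(x_1)=1$. By the Lemma,

$$\mathcal D_R(\omega):=\eta_{\rm reg}(X)-\Omega_R\,y_{\rm reg}(X)=\mathcal D^0(\omega)+o(\varepsilon). \tag{20}$$

In an eigenbasis of $T$, the matrix $\mathcal D^0$ is diagonal. Its entries are Schrödinger Wronskians, with simple zeros at the eigenvalues. So $\det\mathcal D_R$ has exactly $\nu$ zeros $\omega_i$ near $\omega_0$, and

$$|\det\mathcal D_R|\ge c\prod_i|\omega-\omega_i|. \tag{21}$$

These zeros are real by (9). Since $\|(\mathcal D^0)^{-1}\|\le C/|\omega-\omega_0|$, they satisfy $\omega_i=\omega_0+o(\varepsilon)$.

### 5.3 Passage through the singular radius

Now let $|\mathrm{Im}\,\omega|\le\varepsilon^2$ and $x_0=\varepsilon r_0(E)$. We work on the line $x=x_0-2t/\varepsilon^2$, with $t$ real. This line is within $O(\varepsilon^2)$ of the real axis. At the points where we pass between the two, the local wave number is $O(\varepsilon^{-1})$, so the relative change in a solution is $o(1)$.

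The function $U=p^{-1/2}y$ satisfies

$$U''=\big[pq+g^2-p(g/p)'+p^{1/2}(p^{-1/2})''\big]U.$$

For $t\ge-2$ and $\mathrm{Re}\,x\ge1$ we have

$$b=t\Big(1+\frac{\lambda}{xx_0}\Big),\qquad \hat A=\mathrm{Re}\,E-t+O(\varepsilon^2/|x|).$$

The terms after $pq$ in the bracket are $O(|x|^{-2})$. With $p_*$, $S$ and $\Theta$ evaluated at $\mathrm{Re}\,E$, it follows that

$$U''=(k^2+W)U,\qquad k^2=\frac{p_*(t)(1-t^2)}{\varepsilon^2t},\qquad\|W\|\le\frac C{|x||t|}. \tag{22}$$

All coupling between channels is contained in $W$.

Take a large number $\Lambda$ and consider three zones:

- the outer barrier, $-2\le t\le-1-\Lambda\varepsilon^2$;
- the outer well, $-1+\Lambda\varepsilon^2\le t\le-\Lambda\varepsilon^6$;
- the inner barrier, $\Lambda\varepsilon^6\le t\le1-\Lambda\varepsilon^2$.

We use the Liouville–Green theorem ([13], Chapter 6, Theorems 2.1 and 2.2). On an interval where $k^2$ is real and non-zero, it provides solutions $k^{-1/2}e^{\pm\int k}[1+O(\mathcal V)]$, with the corresponding derivative estimates, whenever

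$$\mathcal V=\int\Big(\frac{\|W\|}{|k|}+|k|^{-1/2}\big|(|k|^{-1/2})''\big|\Big)|dx|$$

is small. Its proof is a Volterra iteration, which applies unchanged to a matrix $W$.

In our zones, the first term contributes $O(\varepsilon+\int_\Lambda^\infty x^{-3/2}dx)$. The second contributes $O\big(\varepsilon^3\int(|t|^{-3/2}+|1-t^2|^{-5/2})\,dt\big)$. Thus $\mathcal V=O(\varepsilon+\Lambda^{-1/2})$.

Below, $\delta$ denotes any scalar or matrix with $\lim_{\Lambda\to\infty}\limsup_{\varepsilon\to0}\|\delta\|=0$. Every asymptotic formula also holds for the first derivative.

*The outer barrier and the outer well.* By (8), $\mathrm{Re}\,y^\dagger\eta$ increases with $x$ throughout $t\le-2$. Decaying solutions therefore have $\mathrm{Re}\,y^\dagger\eta\le0$ at $t=-2$. There, the branch that grows outwards is at most twice as large as the branch that decays outwards. At the other end of the zone it is exponentially negligible.

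At bounded $x$-distance from $t=-1$, equation (22) converges to a scalar Airy equation. The connection formula for $\mathrm{Ai}$ then gives a basis of decaying solutions which, in the outer well, has the form

$$U=|k|^{-1/2}\big[\cos(\Theta-\zeta-\pi/4)+\delta\big],\qquad\zeta=\int_{x_0}^x|k|\,dx'. \tag{23}$$

*The singular point.* Put $\sigma=2p_*(0)/\varepsilon^4$ and $\xi=\sigma(x_0-x)$. On bounded discs in the complex $\xi$-plane, (22) becomes $\xi U_{\xi\xi}=[1+o(1)]U$, with an analytic error term. Also $\zeta\to2\sqrt{-\xi}$. The limiting equation is solved by Bessel functions of order one. Matching with (23) gives $U=\sigma^{-1/2}(f+\delta)$ on each fixed compact set, where

$$f=-\tfrac12\sqrt\pi\,\zeta\,\big[\cos\Theta\,J_1(\zeta)+\sin\Theta\,Y_1(\zeta)\big].$$

More precisely, the coefficients of the two Bessel functions have errors $\delta$.

Passing below $x_0$ sends $\zeta$ to $-2i\sqrt\xi$. We use $J_1(-is)=-iI_1(s)$ and $Y_1(-is)=-I_1(s)-\frac{2i}\pi K_1(s)$. For $\xi>0$ this gives

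$$f=\sqrt{\pi\xi}\,\Big[e^{-i\Theta}I_1(2\sqrt\xi)+\frac2\pi\sin\Theta\,K_1(2\sqrt\xi)\Big].$$

The small-argument form of $K_1$ and the Wronskian $I_1K_1'-I_1'K_1=-1/s$ yield

$$f(0)=\frac{\sin\Theta}{\sqrt\pi},\qquad\mathrm{Im}(\bar f f_\xi)=-\sin^2\Theta. \tag{24}$$

*The inner barrier.* The coefficient $e^{-i\Theta}$ has modulus one for every $\Theta$. The growing function $I_1$ therefore always dominates, and throughout the inner barrier the outgoing basis is

$$U_{\rm out}=\tfrac12e^{-i\Theta}k^{-1/2}e^{s(t)}(1+\delta),\qquad s(t)=\int_x^{x_0}k\,dx',\qquad s(1)=S. \tag{25}$$

### 5.4 Positions and widths

*Proof of (a).* Let $U_\pm=k^{-1/2}e^{\pm s}(1+\delta)$ be the Liouville–Green solutions in the inner barrier. Let $t_R$ correspond to the cut-off. It tends to $1-\kappa R/2\in(0,1)$.

Both the cut-off solutions and, by (25), the outgoing solutions have bases of the form $U_++U_-\mathcal C$, with $\|\mathcal C\|\le2e^{2s(t_R)}$. At $X$ the two spaces therefore differ by

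$$O\big(e^{-2[S-s(t_R)]}\big)=O\big(e^{-c/\varepsilon^3}\big).$$

Define $\mathcal D_{\rm out}$ as in (20), using the outgoing solutions. It is analytic, its determinant is a choice of $D$, and

$$\det\mathcal D_{\rm out}=\det\mathcal D_R+O(e^{-c/\varepsilon^3}).$$

On the boundary of the rectangle, (21) gives $|\det\mathcal D_R|\ge c\varepsilon^{2\nu}$. Rouché's theorem gives exactly $\nu$ resonances. By (21) again, each is exponentially close to some $\omega_i=\omega_0+o(\varepsilon)$.

*Proof of (b).* At a resonance there is a regular solution $U=U_{\rm out}\mathbf c$. We normalise it by $|\mathbf c|=2e^{-S}$. By (a), $\mathrm{Im}\,\omega$ is exponentially small, so the estimates of Section 5.3 hold on the real axis. Integrate (9) up to the real point $x_2$ at which $\mathrm{Re}\,\xi=1$:

$$\Gamma=\frac{4\varepsilon^2\,\mathrm{Im}(y^\dagger\eta)(x_2)}{\int_0^{x_2}|\Psi|^2dx}. \tag{26}$$

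For real coefficients, $\mathrm{Im}\,y^\dagger\eta=\mathrm{Im}\,U^\dagger U'$. The correction due to $\mathrm{Im}\,\omega$ is negligible. Since $d\xi/dx=-\sigma$, (24) gives

$$\mathrm{Im}(y^\dagger\eta)(x_2)=4e^{-2S}(\sin^2\Theta+\delta).$$

It remains to find the denominator. We have $\mathcal D_{\rm out}\to\mathcal D^0$. Along subsequences, $y$ therefore converges on compact sets to an eigenfunction of (16) with eigenvalue $\omega_0$. On these sets $|\Psi|^2-2|y|^2\to0$. At the inner end of the barrier, (25) gives

$$|y|=\sqrt{p_0}\;k^{-1/2}\exp\!\big[-\tfrac23\sqrt{p_0}\,(x-\omega_0)^{3/2}\big](1+\delta).$$

By (13), the eigenfunction normalised in $x$ has this same tail with $C_\infty/\varepsilon$ in place of the leading factor $\sqrt{p_0}$. The constant $C_\infty/\varepsilon$ does not depend on $\varepsilon$.

By the Lemma, no norm accumulates at the origin. By (25), the inner barrier contributes only $\delta$. Indeed, $|\Psi|\le C|y|$ for $t\ge\frac12$, while the remaining part up to $x_2$ is exponentially small. Hence

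$$\int_0^{x_2}|\Psi|^2dx=\frac{2p_0\varepsilon^2}{C_\infty^2}(1+\delta).$$

Insert this in (26), use $p_0=2\mu$ and let $\Lambda\to\infty$. The result is (2), with $S$ and $\Theta$ evaluated at $E_r$. Their derivatives with respect to $E$ are $O(\varepsilon^{-3})$. By (a), replacing $E_r$ with $2m+\mathcal E$ changes them by $o(1)$.

*Proof of (c).* By (b), $\Gamma=0$ requires $\sin\Theta=o(1)$. The derivative of $\Theta(2m+\mathcal E)$ with respect to $\varepsilon^{-3}=m^2/\kappa$ tends to a positive constant. The exceptional set therefore has density zero.

*Proof of (d).* Let $n=1$. By (11), the solution with $y(r_0)=0$ is unique up to a factor. It tends to $\sqrt\xi\,I_1(2\sqrt\xi)$, so the proof of (a) applies with this solution in place of the outgoing one. Thus it is regular for exactly one value $\tilde\omega(\varepsilon)=\omega_0+o(\varepsilon)$ in the rectangle. This value is real by conjugation symmetry. It is continuous in $\varepsilon$ because it is a simple zero.

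At $\omega=\tilde\omega(\varepsilon)$, take the real decaying solution with $y=1$ at $t=-2$. Its value $y(r_0)$ is continuous in $\varepsilon$. By (24), it is a positive multiple of $\sin\Theta+o(1)$. It therefore vanishes at some $\varepsilon$ with $\Theta=J\pi+o(1)$. There the decaying solution is also regular, and Theorem 1 shows that it is an eigenfunction. ∎

### 5.5 Bottomonium and charmonium

For equal masses $p_*(t)=E/m-t$. Expanding $\sqrt{E/m\mp t}$ in (14) gives rapidly convergent series of Beta functions. At threshold,

$$2S(2m)\simeq9.16\,m^2/\kappa,\qquad\Theta(2m)\simeq5.26\,m^2/\kappa.$$

The fit of [1] has $a=0.48$, $\kappa=0.793$ GeV/fm, $m_b=4.987$ GeV and $m_c=1.572$ GeV. This gives $m^2/\kappa\simeq158.9$ for bottomonium and $15.8$ for charmonium. Table 1 lists the resulting exponents. Theorem 2 does not bound its error terms at a given $\varepsilon$, so we add an estimate that is valid at these parameters.

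**Theorem 3.** *Let $m_1=m_2$, $a\le0.48$, $m^2/\kappa\ge15.7$ and $j\le20$. Let $E\ge1.88\,m$ be a level of the problem cut off at $r_0(E)$. Then there is a unit vector $\psi$, proportional to the level's wavefunction for $r\le r_0-1/(10m)$, such that*

$$\|e^{-iH\tau}\psi-e^{-iE\tau}\psi\|\le80\,m\,|\tau|\,e^{-2.5\,m^2/\kappa}\quad\text{for all times }\tau. \tag{27}$$

*Proof.* Put $h=1/(10m)$ and $b=B/2m$, and let $r_t$ be the point where $b=1$. On $[r_t,r_0]$ define $F=-\mathrm{Re}\,y^\dagger v$. It vanishes at $r_0$, and (8) gives

$$F'=-P|v|^2-Q|y|^2\le-2\sqrt{PQ}\,F.$$

Thus $F$ is non-negative and decreasing. Since $|y|\le|z|$ here, we also have $F\le|\Psi|^2/2$.

Let $\theta$ equal $1$ up to $r_0-h$, fall linearly to $0$ at $r_0$, and vanish beyond. Averaging $F$ over $[r_t,r_t+h]$ gives

$$F(r_0-h)\le\frac{\|\theta\Psi\|^2}{2h}\,e^{-2I},\qquad I=\int_{r_t+h}^{r_0-h}\sqrt{PQ}\,dr.$$

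On $[r_0-h,r_0]$ we have $P\ge E/2$, $Q\ge m$ and $|u|\le|y|+|v|$. By Theorem 1, $\theta\Psi$ lies in the domain of $H$. From (5),

$$\|(H-E)\theta\Psi\|^2=\frac4{h^2}\int_{r_0-h}^{r_0}(|u|^2+|v|^2)\,dr\le\frac4{h^2}\max\Big(\frac2m,\frac6E\Big)F(r_0-h).$$

Hence $\|(H-E)\theta\Psi\|\le80\,m\,e^{-I}\|\theta\Psi\|$.

To bound $I$, keep only the region $b\le\frac12$, which lies beyond $r_t+h$. There $\kappa r\ge0.88m$, so $|b'|\le1.04\,\kappa/2m$ and $\sqrt{b(r_0-h)}\le0.058$. Moreover,

$$PQ\ge m^2\Big(\frac Em-b\Big)\frac{1-b^2}b\ge\frac{(1.017\,m)^2}b.$$

Therefore

$$I\ge\frac{4\times1.017}{1.04}\,(0.707-0.058)\,\frac{m^2}\kappa>2.5\,\frac{m^2}\kappa.$$

Duhamel's formula now gives (27). ∎

The energy range of Theorem 3 includes all the static energies computed in [1]. The coefficient of $|\tau|$ in (27) is below $10^{-169}$ GeV for bottomonium and below $10^{-15}$ GeV for charmonium.

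## 6 Conclusions

The Breit Hamiltonian with a funnel potential is essentially self-adjoint precisely for $\alpha_s\le3\sqrt3/4$. It has continuous spectrum at every positive energy. In the heavy-quark limit its quarkonium levels are resonances with the width (2), for any fixed mass ratio, angular momentum and parity. They are true bound states only on a parameter set of density zero, and in the uncoupled channels this set is infinite.

The treatment of the static problem in [1] thus has a precise justification. A cut-off inside the barrier gives the resonance positions up to an exponentially small error. At the fitted parameters, the levels covered by Theorem 3 persist far longer than the physical mesons.

The width (2) is a property of the static Hamiltonian and is not a prediction for hadronic decays. We have not treated the retardation terms beyond their usual first-order role, and we have made no new fit to data. Whether the width can vanish exactly in a coupled channel remains open.

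## References

1. G. D. Tsibidis, *Quark-Antiquark Bound States and the Breit Equation*, arXiv:hep-ph/0007143.
2. G. Breit, Phys. Rev. **34** (1929) 553.
3. W. Królikowski and J. Rzewuski, Acta Phys. Pol. B **7** (1976) 487.
4. A. Duviryak, SIGMA **4** (2008) 048, arXiv:0805.4725.
5. R. Giachetti and E. Sorace, *Two body relativistic wave equations*, arXiv:1810.10617.
6. W. S. Jaronski, *The Instantaneous Breit Equation with an Application to Charmonium*, arXiv:2501.06392.
7. D.-A. Deckert and M. Oelker, *Distinguished self-adjoint extension of the two-body Dirac operator with Coulomb interaction*, arXiv:1805.09634.
8. V. Adamjan, H. Langer and M. Langer, J. Differential Equations **171** (2001) 315.
9. M. Langer, Proc. Roy. Soc. Edinburgh A **131** (2001) 709; B. M. Brown, M. Langer and M. Marletta, Proc. R. Soc. Lond. A **460** (2004) 3403.
10. K. G. Budden, *Radio Waves in the Ionosphere*, Cambridge University Press, 1961.
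11. A. K. Ram, A. Bers, S. D. Schultz and V. Fuchs, Phys. Plasmas **3** (1996) 1976.
12. E. A. Coddington and N. Levinson, *Theory of Ordinary Differential Equations*, McGraw-Hill, 1955, Chapter 4.
13. F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press, 1974.

| State | Static energy (GeV) | $r_0$ (fm) | $2S$ | $e^{-2S}$ |
|---|---|---|---|---|
| $\Upsilon(1S)$ | 9.455 | 11.9 | 1410 | $\sim10^{-612}$ |
| $\Upsilon(4S)$ | 10.585 | 13.4 | 1507 | $\sim10^{-654}$ |
| $J/\psi(1S)$ | 3.079 | 3.9 | 143 | $\sim10^{-62}$ |
| $\psi(2S)$ | 3.704 | 4.7 | 159 | $\sim10^{-69}$ |

**Table 1.** The singular radius (10) and the tunnelling exponent (14), evaluated at the static energies and central parameter values of [1].
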